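\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Weak hyperbolicity on periodic orbits, by counting inverse branches.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera-Letelier showed, using ergodic theory, that a connected polynomial Julia set is locally connected if the repelling cycles of period $n$ have multipliers of modulus at least $Cn^{5+\varepsilon}$.
We give a short proof, valid for the exponent $3+\varepsilon$, that rests on the pigeonhole principle and Koebe's theorem.
An optional further step lowers the exponent to $2+\varepsilon$.
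\end{abstract}

\maketitle

Let $P$ be a complex polynomial of degree $d\ge 2$.
Its \emph{filled-in Julia set} $K$ consists of the points with bounded orbit, and its \emph{Julia set} is $J=\partial K$.
A point $p$ of minimal period $n$ is \emph{repelling} when its \emph{multiplier} $(P^n)'(p)$ has modulus greater than $1$.

The purpose of this note is to give an elementary proof of the following result.

\begin{theorem}\label{main}
Assume that $J$ is connected and that, for some $C>0$ and $\alpha>3$,
\begin{equation}\label{hyp}
|(P^n)'(p)|\ge Cn^{\alpha}\quad\text{whenever $p$ is repelling of minimal period $n$.}
\end{equation}
Then $J$ is locally connected.
\end{theorem}

The case $\alpha>5$ is the theorem of Rivera-Letelier \cite{RL}.
Przytycki \cite{Pr} extended it to $\alpha>3$, and to simply connected attracting basins of rational maps.
As in \cite{RL}, what the proof really gives is integrability of the basin of infinity, a notion from \cite{GS}; see \eqref{int} below.

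Section 1 contains the whole proof of Theorem \ref{main}.
Section 2 is a complement, in which one step is changed to obtain an exponent that appears to be new.

\begin{theorem}\label{two}
Theorem \ref{main} holds for every $\alpha>2$.
\end{theorem}

Douady and Sullivan showed that a Cremer cycle (an irrationally indifferent cycle that is not linearizable) prevents local connectivity; see \cite[\S 18]{Mi}.
Hence Theorem \ref{two} sharpens Corollary 1 of \cite{RL}.

\begin{corollary}
If $J$ is connected and contains a Cremer cycle, then for each $\varepsilon>0$ infinitely many repelling cycles have multiplier of modulus at most $n^{2+\varepsilon}$, where $n$ is the period of the cycle.
\end{corollary}

\begin{remark}
The general plan is that of \cite{RL}.
One finds a univalent pull-back of a fixed disc, of order about $\log_d n$, that misses the critical values of $P^n$.
One closes its preimages into periodic orbits, as in \cite{PRS}, and then spreads the resulting estimate in the B\"ottcher coordinate.

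In \cite{RL} the pull-back comes from a hyperbolic set of almost maximal entropy.
That construction uses Pesin theory, Ruelle's inequality, the formula for the dimension of a measure, a Borel--Cantelli argument and Birkhoff's theorem.
Our observation is that all of this can be dropped: there are about $d^\ell$ disjoint univalent pull-backs of order $\ell$, and only $O(n)$ points to be missed.
The count itself (Lemma \ref{count}) is the classical one of Lyubich \cite{Ly} and Freire--Lopes--Ma\~n\'e \cite{FLM}.
Moreover, Koebe's theorem on one round disc replaces the two distortion lemmas of \cite{RL}, and no result of \cite{GS} is needed.
\end{remark}

\begin{remark}
I could consult only the statement of \cite{Pr}.
As I recall it, the proof there keeps the ergodic construction and improves the distortion estimate.
No novelty is claimed here for the exponent $3$, or for the distortion estimate that produces it.
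\end{remark}

\section{Proof of the theorem.}

We use three textbook facts.

\smallskip
\noindent\emph{Exactness} \cite[\S\S 4, 14]{Mi}.
The compact set $J$ is infinite and completely invariant.
For each $\rho>0$ there is $m\ge1$ such that $J\subset P^m(B(z,\rho))$ for all $z\in J$.

\smallskip
\noindent\emph{B\"ottcher's theorem} \cite[\S 9]{Mi}.
As $J$ is connected, there is a conformal isomorphism $\phi:\{|\zeta|>1\}\to\CC\setminus K$, with a simple pole at $\infty$, such that $P(\phi(\zeta))=\phi(\zeta^d)$.
On the upper half-plane $\HH$ put $\psi(z)=\phi(e^{-2\pi iz})$.
Then $P(\psi(z))=\psi(dz)$, and $\psi(z)=\psi(z')$ exactly when $z-z'\in\ZZ$.

\smallskip
\noindent\emph{Koebe's theorem} \cite[\S 1.3]{Po}.
If $f$ is univalent on $B(c,\rho)$, its image contains $B(f(c),\rho|f'(c)|/4)$, and
$$
\frac{1-t}{(1+t)^3}\le\frac{|f'(z)|}{|f'(c)|}\le\frac{1+t}{(1-t)^3},
\qquad t=\frac{|z-c|}{\rho}<1.
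$$
In particular, on $B(c,\rho/2)$ we have $|f-f(c)|\le 2\rho|f'(c)|$, and $|f'|$ varies by a factor of at most $81$.

\medskip
Let $V_n$ be the set of critical values of $P^n$ in $\CC$, that is, the set of points $P^j(c)$ with $P'(c)=0$ and $1\le j\le n$.
It has at most $(d-1)n$ elements.
Fix once and for all:
\begin{itemize}
\item a disc $D=B(a,r)$ with $a\in J$, $D\cap V_2=\emptyset$ and $J\not\subset D$;
\item an integer $m\ge1$ given by exactness for $\rho=r/20$;
\item a point $w_0=\psi(z_0)$ in $B(a,r/2)\setminus K$.
\end{itemize}
The notation $A\lesssim B$ means that $A/B$ is bounded above in terms of $P$, $C$, $\alpha$ and these choices only.

A \emph{branch of order $\ell$} is a holomorphic map $f:D\to\CC$ with $P^\ell\circ f=\mathrm{id}$.
Branches are univalent, and distinct branches of the same order have disjoint images.
Since $P^n$ is a covering over $\CC\setminus V_n$, a branch $f$ of order $\ell$ whose image misses $V_n$ has $d^n$ \emph{lifts} by $P^n$.
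These are the branches $g$ of order $n+\ell$ with $P^n\circ g=f$.
The value of $g$ at a given $w\in D$ can be prescribed to be any point of $P^{-n}(f(w))$.

The first lemma supplies many branches. In this section it is used with $k=2$.

\begin{lemma}\label{count}
If $D\cap V_k=\emptyset$ and $\ell\ge k$, there are more than $d^\ell-d^{\ell-k+1}$ branches of order $\ell$.
\end{lemma}

\begin{proof}
Let $N_\ell$ be their number, so that $N_k=d^k$.
At most $d-1$ branches of order $\ell$ have an image that meets $V_1$, and each of the others has $d$ lifts by $P$.
Thus $N_{\ell+1}\ge d(N_\ell-d+1)$, that is, $N_{\ell+1}-d\ge d(N_\ell-d)$.
By induction $N_\ell-d\ge d^{\ell-k}(d^k-d)$.
\end{proof}

The hypothesis \eqref{hyp} enters only through the next lemma, in which $\alpha$ may be any positive number.

\begin{lemma}\label{close}
If $g$ is a branch of order $n\ge1$ whose image misses $V_m$, then $|g'(w_0)|\lesssim n^{-\alpha}$.
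\end{lemma}

\begin{proof}
Since $g(a)\in J$, there is $b\in J\cap B(a,r/20)$ with $P^m(b)=g(a)$.
Let $h$ be the lift of $g$ by $P^m$ with $h(a)=b$.
The set $h(D)$ does not contain $B(b,r/20)$, for otherwise $J\subset P^{n+m}(h(D))=D$.
By Koebe's theorem $|h'(a)|<1/5$, and therefore
$$
h(B(a,r/2))\subset B(b,2r/5)\subset B(a,9r/20).
$$
By the Schwarz lemma, $h$ has an attracting fixed point $p\in B(a,r/2)$.
It is a repelling periodic point of $P$, of some minimal period $q$, and $n+m=qs$ for an integer $s\ge1$.

There are finitely many cycles of each period, so by \eqref{hyp} the moduli of all repelling multipliers have a common lower bound $\theta>1$.
Hence
$$
|h'(p)|=|(P^q)'(p)|^{-s}\le C^{-1}q^{-\alpha}\theta^{1-s}\lesssim (qs)^{-\alpha}\le n^{-\alpha}.
$$
Finally $g=P^m\circ h$ and $h(w_0)\in D$, so $|g'(w_0)|\lesssim|h'(w_0)|\le 81|h'(p)|$.
\end{proof}

In the B\"ottcher coordinate, a single branch now controls a whole row of equally spaced points.

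\begin{lemma}\label{row}
Let $n\ge1$, let $f$ be a branch of order $\ell$ whose image misses $V_{n+m}$, and write $f(w_0)=\psi(d^{-\ell}(z_0+j))$ with $j\in\ZZ$.
Then
$$
|\psi'(u)|\lesssim d^{n+\ell}n^{-\alpha}
\quad\text{for all } u\in d^{-n-\ell}(z_0+j)+d^{-n}\ZZ .
$$
\end{lemma}

\begin{proof}
We have $P^n(\psi(u))=f(w_0)$, so $f$ has a lift $g$ by $P^n$ with $g(w_0)=\psi(u)$.
The image of $g$ misses $V_m$, because $P^n(V_m)\subset V_{n+m}$.
Differentiating $P^{n+\ell}(\psi(z))=\psi(d^{n+\ell}z)$ at $u$ gives $\psi'(u)=d^{n+\ell}\psi'(z_0)\,g'(w_0)$.
Now apply Lemma \ref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a large $n$, let $\ell$ be the least integer with $d^{\ell-1}\ge n+m$.
Then $d^\ell\lesssim n$.
By Lemma \ref{count}, the number of branches of order $\ell$ exceeds $(d-1)d^{\ell-1}\ge\#V_{n+m}$.
Their images are disjoint, so one of them misses $V_{n+m}$.
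Lemma \ref{row} then gives a horizontal row of points $u$, with spacing $d^{-n}$ and height $\eta=d^{-n-\ell}\im z_0$, at which $|\psi'(u)|\lesssim d^{n+\ell}n^{-\alpha}$.
As $n$ is large, $\eta\le d^{-n}$ and $d^{1-n}\le1/2$.

Let $x\in\RR$ and $d^{-n}\le y\le d^{1-n}$.
Pick $u$ in the row with $|x-\re u|\le y/2$, and put $c=\re u+iy$.
The map $\psi$ is univalent on $B(c,y)$.
The point $x+iy$ is within $y/2$ of $c$, and $|u-c|=y-\eta$.
So Koebe's theorem gives
$$
|\psi'(x+iy)|\le 12\,|\psi'(c)|\le 96\,\frac{y}{\eta}\,|\psi'(u)|
\lesssim d^{n+2\ell}n^{-\alpha}\lesssim d^nn^{2-\alpha}.
$$
Integrate over $d^{-n}\le y\le d^{1-n}$ and sum over $n$.
Since $\sum n^{2-\alpha}<\infty$, we get
\begin{equation}\label{int}
\int_0^1\max_{x\in\RR}|\psi'(x+iy)|\,dy<\infty .
\end{equation}
Thus $\psi(x+iy)$ converges uniformly in $x$ as $y\to0$.
So $\phi$ extends continuously to the unit circle, and maps it onto $\partial(\CC\setminus K)=J$.
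A continuous image of a circle in the plane is locally connected \cite[\S 17]{Mi}.
\end{proof}

\section{A smaller exponent.}

The proof above uses one branch that misses $V_{n+m}$.
For a suitable disc $D$ most branches do so, and we can average over them.

\begin{proof}[Proof of Theorem \ref{two}]
Choose $\delta>0$ with $(1-2\delta)\alpha>2$, and $k\ge2$ with $2d^{1-k}\le\delta$.
Make the choices of Section 1 with $D\cap V_k=\emptyset$.
Given a large $n$, let $\ell$ be the least integer with $d^{\ell-k}\ge n+m$.
Then $d^\ell\lesssim n$ and $\#V_{n+m}\le d^{\ell-k+1}$.
By Lemma \ref{count}, at least $(1-\delta)d^\ell$ branches of order $\ell$ have images that miss $V_{n+m}$.
Their values at $w_0$ are distinct, so the integers $j$ attached to them in Lemma \ref{row} are distinct modulo $d^\ell$.

Put $\eta=d^{-n-\ell}\im z_0\le d^{-n}$ and $L=\{\im z=\eta\}$.
Let $E\subset L$ be the union of the intervals of length $d^{-n-\ell}$ centered at the points $u$ that Lemma \ref{row} gives for these branches.
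The set $E$ is invariant under translation by $d^{-n}$ and has density at least $1-\delta$ in $L$.
We have
$$
|\psi'|\lesssim d^{n+\ell}n^{-\alpha}\ \text{ on } E,
\qquad
|\psi'|\lesssim d^{n+\ell}\ \text{ on } L.
$$
The first bound follows from Lemma \ref{row} and Koebe's theorem on discs of radius $\eta$ centered on $L$.
Indeed, each point of $E$ is reached from some $u$ in at most $\lceil 1/\im z_0\rceil$ steps of length at most $\eta/2$.
The second bound is Cauchy's estimate on the same discs, as $\psi$ is bounded on $\{0<\im z\le1\}$.

The function $\log|\psi'(z)|-2\pi\im z=\log|2\pi\phi'(e^{-2\pi iz})|$ is harmonic and bounded on $\{\im z\ge\eta\}$.
It is therefore the Poisson integral of its values on $L$.
Let $x\in\RR$ and $d^{1-n}\le y\le d^{2-n}$, and put $t=y-\eta\ge d^{-n}$.
The Poisson kernel at $x+iy$ has total mass $1$ and maximum $1/(\pi t)$, and it decreases on both sides of $x$.
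Cut $L$ into intervals of length $d^{-n}$, starting from $x+i\eta$, and bound the kernel on each by its maximum there.
This shows that the kernel gives $L\setminus E$ a mass of at most
$$
\delta\Bigl(1+\frac{2d^{-n}}{\pi t}\Bigr)\le2\delta .
$$
Consequently
$$
|\psi'(x+iy)|\lesssim d^{n+\ell}n^{-(1-2\delta)\alpha}\lesssim d^n n^{1-(1-2\delta)\alpha}.
$$
Since $(1-2\delta)\alpha>2$, this implies \eqref{int}, and we conclude as before.
\end{proof}

\end{document}
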